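\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cross}{Cross}
\DeclareMathOperator{\Arc}{Arc}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sharp phase transition]{A short proof of the sharp phase transition\\ for planar Gaussian fields}
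\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muirhead and Vanneuville proved that, for a smooth planar Gaussian field satisfying symmetry, positivity and decay conditions, the excursion set $\{f\ge-\ell\}$ percolates exactly when $\ell>0$, and that crossing probabilities converge exponentially fast at every non-zero level. We give a short, self-contained proof of both statements under weaker assumptions. It uses no Russo--Seymour--Welsh theory, randomised algorithms, white-noise approximation or multi-scale renormalisation.

The main observation is that an arc in a half-plane must cross its own translate, so that a positive arc with roughly prescribed endpoints exists with probability at most one half. A sharp threshold inequality, obtained by averaging over translations, then rules out large arcs above any positive level. This step needs neither symmetry, positivity nor smoothness.
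\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Harris \cite{Har60} and Kesten \cite{Kes80} says that bond percolation on the square lattice has an infinite cluster if and only if $p>1/2$. This paper gives a short proof of its counterpart for Gaussian fields.

\medskip
Throughout, $f$ is a continuous Gaussian field on $\R^2$ which is centred, stationary and not identically zero. We write
\[ \kappa(x)=\E[f(0)f(x)] \quad\text{and}\quad \calE_\ell=\{x\in\R^2: f(x)\ge-\ell\},\quad \ell\in\R, \]
for its covariance kernel and its excursion sets. The fields $f$ and $-f$ have the same law, so the level $\ell=0$ plays the part of $p=1/2$. The difficult point, as in Kesten's theorem, is to show that $\calE_\ell$ has an unbounded component however small $\ell>0$ may be.

\subsection{Earlier proofs of the phase transition}

Alexander \cite{Ale96} showed that positively correlated fields have bounded level lines, and Beffara and Gayet \cite{BG17} obtained Russo--Seymour--Welsh (RSW) estimates at level zero by the method of Tassion \cite{Tas16}. Percolation at all positive levels was proved by Rivera and Vanneuville \cite{RV20} for the Bargmann--Fock field, and then by Muirhead and Vanneuville \cite{MV20} for a general class of fields. The proof in \cite{MV20} truncates and discretises a white-noise representation of $f$, establishes quasi-independence and RSW estimates, applies the OSSS inequality to an exploration algorithm, and ends with a renormalisation over all scales.

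\medskip
Several other proofs have appeared since. Rivera \cite{Riv21} replaced the OSSS inequality by Talagrand's inequality on a torus, and Garban and Vanneuville \cite{GV20} replaced it by noise sensitivity. Both weaken the positivity hypothesis to $\kappa\ge0$, and both keep the RSW estimates and the renormalisation. Muirhead, Rivera and Vanneuville \cite{MRV23} treated non-zero levels without positivity, by showing that the saddle point at which a crossing appears is delocalised and then developing an RSW theory with sprinkling. Severo \cite{Sev22} proved sharpness in every dimension by comparison with a finite-range lattice model, to which the OSSS and Grimmett--Marstrand methods apply.

\medskip
The planar proofs all rest on an RSW theorem, which turns crossings of squares into crossings of long rectangles and remains a substantial result in its modern form \cite{KT23}. We avoid it by replacing the square with a different event.

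\subsection{Statement of the results}

Our hypotheses are as follows.

\begin{assumption}\label{a.main}\
\begin{enumerate}
\item (Regularity) The field $f$ is almost surely $C^2$.
\item (Symmetry) The kernel $\kappa$ is invariant under the symmetries of the square $[-1,1]^2$.
\item (Positivity) $\kappa\ge0$.
\item (Decay) $\kappa(x)=O(|x|^{-\beta})$ as $|x|\to\infty$, for some $\beta>2$.
\end{enumerate}
\end{assumption}

\begin{theorem}[The phase transition]\label{t.main}
Under Assumption \ref{a.main}:
\begin{itemize}
\item for $\ell\le0$, almost surely $\calE_\ell$ has no unbounded connected component;
\item for $\ell>0$, almost surely $\calE_\ell$ has exactly one unbounded connected component.
\end{itemize}
\end{theorem}

A \emph{quad} $Q$ is a closed topological disc with piecewise smooth boundary, on which two disjoint closed boundary arcs of positive length are marked. Let $\Cross_\ell(Q)$ be the event that a component of $\calE_\ell\cap Q$ meets both marked arcs.

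\begin{theorem}[Sharpness]\label{t.sharp}
Under Assumption \ref{a.main}, for each quad $Q$ and $\ell>0$ there are $c_1,c_2>0$ such that, for all $R\ge1$,
\[ \Pro[\Cross_{-\ell}(RQ)]<c_1e^{-c_2R}\quad\text{and}\quad \Pro[\Cross_{\ell}(RQ)]>1-c_1e^{-c_2R}. \]
\end{theorem}

\begin{remark}
These results contain \cite[Theorem 1.6]{MV20} and the two exponential bounds of \cite[Theorem 1.11]{MV20}. Indeed, in that paper $\kappa=q\star q$, where $q\ge0$ is $C^3$, has the symmetries of the square, has derivatives of order at most three in $L^2$, and is $O(|x|^{-\beta})$ with $\beta>2$. Symmetry and positivity pass to $\kappa$, and so does decay, since $\kappa(x)\le2\|q\|_{L^1}\sup_{|y|\ge|x|/2}q(y)$. Finally $\kappa$ is $C^6$, so $f$ is $C^2$ by Kolmogorov's theorem \cite[Appendix A.9]{NS16}.

The route taken in \cite{MV20} also yields RSW and one-arm estimates at level zero, and polynomial bounds on the near-critical window. We neither use nor reprove those.
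\end{remark}

The existence of the unbounded component holds much more generally.

\begin{theorem}[Percolation without symmetry or positivity]\label{t.general}
Suppose only that
\begin{equation}\label{e.log}
\kappa(x)=O(1/\log|x|)\quad\text{as }|x|\to\infty .
\end{equation}
Then, for each $\ell>0$, almost surely $\calE_\ell$ has an unbounded connected component.
\end{theorem}

\begin{remark}
In \cite{MRV23}, existence and uniqueness are proved for smooth isotropic fields under a weaker decay condition, and it is asked whether symmetry and smoothness can be dropped. Theorem \ref{t.general} answers the existence part of these questions for fields satisfying \eqref{e.log}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{s.overview} describes the method and its sources. Section \ref{s.gauss} contains the sharp threshold inequality. Theorem \ref{t.general} is proved in Section \ref{s.arcs}, Theorem \ref{t.main} in Section \ref{s.zero}, and Theorem \ref{t.sharp} in Section \ref{s.sharp}.

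\section{The method and an outline of the proof}\label{s.overview}

Fix $\ell>0$. The set $\{f>\ell\}$ has the law of the complement of $\calE_\ell$, so our main task is to show that it does not contain circuits around arbitrarily large balls.

\subsection{Arcs in place of rectangles}
Let $I$ and $J$ be well-separated intervals of length about $L$ on the boundary of a half-plane. A suitable translate of the pair $(I,J)$ interlaces with $(I,J)$. A positive path in the half-plane joining the first pair and a negative one joining the second cannot coexist, and are equally likely. Hence each has probability at most $1/2$.

A sharp threshold inequality lowers this bound to $O((\log L)^{-2})$ for paths in $\{f>\ell\}$, and this is summable over dyadic $L$. Every large circuit around the origin contains such a path, and a bounded number of pairs $(I,J)$ suffices at each scale. This proves Theorem \ref{t.general}, with no gluing of paths.

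Planarity and translation invariance in a half-plane are a familiar source of qualitative results; see \cite{Har60,MRV23} and, recently, \cite{KK26}. We have not seen them used in this way to prove that percolation occurs.

\subsection{Averaging the threshold}
Following \cite{Riv21,MRV23}, we study the \emph{threshold} of an event, that is, the highest level at which it occurs. As in those papers, we use hypercontractivity in the manner of Talagrand \cite{Tal94} and Chatterjee \cite{Cha14}: the threshold is concentrated if the point where it is attained has a spread-out law. In \cite{Riv21} this property comes from the symmetry of a torus, and in \cite{MRV23} from a geometric study of saddle points. We instead average the threshold over translates of the event, after which the property is automatic. A related averaging, applied to influences, was used by Duminil-Copin, Raoufi and Tassion \cite{DRT18} to avoid the torus in the random-cluster model.

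\subsection{The remaining steps}
At level zero we give a short version of the circuit construction of Harris \cite{Har60} and Gandolfi, Keane and Russo \cite{GKR88}. It also gives uniqueness for $\ell>0$, and completes Theorem \ref{t.main}.

For Theorem \ref{t.sharp} we first show that $\{f>\ell\}$ is unlikely to cross a large annulus. Here we borrow from Bollob\'as and Riordan \cite{BR06} the idea of reflecting a slanted crossing of a strip. We finish with a Peierls argument at one fixed scale (compare \cite{MS24}), based on a many-set variant of Muirhead's bound on the covariance of two thresholds \cite{Mui23}.

\section{Gaussian tools}\label{s.gauss}

We write $B_r(x)$ for the closed Euclidean ball, $B_r=B_r(0)$, $e_1=(1,0)$, $e_2=(0,1)$ and $\bar\kappa(r)=\sup_{|x|\ge r}|\kappa(x)|$. Paths are identified with their images. The letter $c$ denotes a positive constant that may change from line to line.

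\subsection{Classical results}
Let $X$ be a centred Gaussian vector with covariance matrix $K$, let $X'$ be an independent copy, and set $X^s=sX+\sqrt{1-s^2}\,X'$ for $s\in[0,1]$. We use the following facts.

\begin{itemize}
\item \emph{The variance formula} (see \cite{Cha14}). If $G$ is Lipschitz and almost surely differentiable at $X$, then
\begin{equation}\label{e.var}
\Var G(X)=\int_0^1\E\Big[\sum_{i,j}K_{ij}\,\partial_iG(X)\,\partial_jG(X^s)\Big]\,ds .
\end{equation}
\item \emph{Hypercontractivity} \cite{Nel73}. For bounded measurable $g$ one has $\E[g(X)g(X^s)]\le\|g(X)\|_{L^{1+s}}^2$. In particular, if $0\le g\le1$, then
\begin{equation}\label{e.hyp}
\E[g(X)g(X^s)]\le\E[g(X)]^{2/(1+s)}\le\E[g(X)]^{1+(1-s)/2}.
\end{equation}
\item \emph{Pitt's theorem} \cite{Pit82}. If all entries of $K$ are non-negative, then any two bounded non-decreasing functions of $X$ have non-negative covariance.
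\item \emph{Bulinskaya's lemma} \cite[Proposition 6.11]{AW09}. A stationary $C^1$ random field from $\R^2$ to $\R^3$ whose value at a point has a bounded density almost surely has no zero.
\end{itemize}

We also use three standard facts of plane topology (see \cite{New51}). Here $E\subset\R^2$ is closed.
\begin{itemize}
\item[(T1)] Two paths in a closed half-plane, strip or rectangle must meet if their endpoints alternate around the boundary.
\item[(T2)] If all components of $E$ are bounded, then every ball is surrounded by a circuit disjoint from $E$ and from the ball.
\item[(T3)] If no component of $E\cap Q$ meets both marked arcs of a quad $Q$, then a path in $Q\setminus E$ joins the two other boundary arcs.
\end{itemize}

\subsection{Thresholds}
By a \emph{family} we mean a non-empty collection $\Gamma$ of non-empty compact subsets of $\R^2$. Its \emph{threshold} is
\[ T(\Gamma)=\sup_{\gamma\in\Gamma}\,\min_{x\in\gamma}f(x)\in(-\infty,\infty], \]
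so that $T(\Gamma)>\ell$ if and only if $\{f>\ell\}$ contains a member of $\Gamma$.

A family is \emph{finite} if it consists of finitely many finite sets. Every threshold is a limit of thresholds of finite families. Indeed, choose a sequence $(\gamma_i)$ dense in $\Gamma$ for the Hausdorff distance, and replace $\gamma_1,\dots,\gamma_n$ by finite $\eps$-nets. As $\eps\to0$ and then $n\to\infty$, the resulting threshold tends to $T(\Gamma)$ for every continuous function $f$. We call this \emph{finite approximation}.

\subsection{A sharp threshold inequality}
For an integer $L$, define the enlarged family
\[ \Gamma^L=\{\gamma+je_1:\ \gamma\in\Gamma,\ j\in\Z,\ |j|\le L\}. \]

\begin{proposition}\label{p.threshold}
Assume \eqref{e.log}. There is a $c>0$, depending only on $\kappa$, such that for every family $\Gamma$, integer $L\ge2$, $a\in\R$ and $t>0$,
\[ \Pro[T(\Gamma^{2L})<a]^2\;\Pro[T(\Gamma)>a+2t]\le\frac{c}{t^4(\log L)^2}. \]
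\end{proposition}

\begin{proof}
By finite approximation and Fatou's lemma we may assume that $\Gamma$ is finite. Consider the averaged threshold
\[ F=\frac1{2L+1}\sum_{|j|\le L}T(\Gamma^L+je_1). \]
Since $\Gamma\subset\Gamma^L+je_1\subset\Gamma^{2L}$, we have $T(\Gamma)\le F\le T(\Gamma^{2L})$. It is therefore enough to prove that, for every $b\in\R$,
\begin{equation}\label{e.step}
\Pro[F\le b]\;\Pro[F>b+t]\le\frac{c}{t^2\log L}\,\Pro[F>b],
\end{equation}
and to apply this with $b=a+t$ and then with $b=a$.

\medskip
We regard $F$ as a Lipschitz function of the vector $X$ of the finitely many values of $f$ involved. These values are almost surely distinct, since $\kappa(x)=\kappa(0)$ with $x\ne0$ would make $\kappa$ periodic. Hence $T(\Gamma^L+je_1)=f(S_j)$ for exactly one point $S_j$ among those involved, and $S_j$ is unchanged by small perturbations of $X$. So the gradient of $F$ is the probability measure
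\[ \mu=\frac1{2L+1}\sum_{|j|\le L}\delta_{S_j}. \]
Let $r=\lfloor\sqrt L\rfloor$, and consider the strips $V_k=[kr,(k+2)r)\times\R$, $k\in\Z$. By stationarity, $S_j$ has the law of $S_0+je_1$. At most $2r$ of the points $S_0+je_1$ lie in $V_k$, so
\begin{equation}\label{e.spread}
\E[\mu(V_k)]\le\frac{2r}{2L+1}\le L^{-1/2}.
\end{equation}

Let $G=\phi(F)$, where $\phi$ is smooth, equals $0$ on $(-\infty,b]$ and $1$ on $[b+t,\infty)$, and satisfies $0\le\phi'\le2/t$. The left-hand side of \eqref{e.step} is at most $\Var G$. Put $\nu=\un_{F>b}\,\mu$, and let $\nu^s$ be the same measure computed from $X^s$. Then $0\le\partial_xG\le(2/t)\nu(x)$. Any two points at distance less than $r$ lie in a common strip, so \eqref{e.var} gives
\begin{align*}
\frac{t^2}4\Var G&\le\int_0^1\E\Big[\sum_{x,y}|\kappa(x-y)|\,\nu(x)\,\nu^s(y)\Big]ds\\
&\le\bar\kappa(r)\,\Pro[F>b]+\kappa(0)\int_0^1\sum_k\E[\nu(V_k)\,\nu^s(V_k)]\,ds .
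\end{align*}
By \eqref{e.hyp} and \eqref{e.spread}, and since each point lies in two strips,
\[ \sum_k\E[\nu(V_k)\,\nu^s(V_k)]\le L^{-(1-s)/4}\sum_k\E[\nu(V_k)]=2L^{-(1-s)/4}\,\Pro[F>b]. \]
As $\int_0^1L^{-(1-s)/4}\,ds\le4/\log L$ and $\bar\kappa(r)\le c/\log L$, this proves \eqref{e.step}.
\end{proof}

\section{Percolation at positive levels}\label{s.arcs}

In this section we assume only \eqref{e.log}, and we identify $\R$ with the horizontal axis. Let $\Arc_\ell(n)$ be the event that $\{f>\ell\}$ contains a path from $(-\infty,-n]$ to $[n,\infty)$ that avoids the segment $(-n,n)$.

\begin{proposition}\label{p.arc}
For every $\ell>0$, $\Pro[\Arc_\ell(n)]\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.general}]
If all components of $\{f\le\ell\}$ are bounded, then by (T2) the event $\Arc_\ell(n)$ occurs for every $n$. This has probability zero, and $\{f\le\ell\}$ has the law of $\calE_\ell$.
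\end{proof}

\begin{proof}[Proof of Proposition \ref{p.arc}]
Let $L\ge2$ be an integer and let $u,v\in\R$ satisfy $v-u\ge14L$. Fix one of the two closed half-planes bounded by the axis, and let $\Gamma$ be the family of paths in it from $[u-L,u+L]$ to $[v-L,v+L]$.

A member of $\Gamma^{2L}$ has its endpoints within $3L$ of $u$ and $v$, and a member of $\Gamma^{2L}+7Le_1$ has its endpoints within $3L$ of $u+7L$ and $v+7L$. These endpoints alternate, so the two paths meet. Hence the events
\[ \{f>0\text{ on some member of }\Gamma^{2L}\}\quad\text{and}\quad\{f<0\text{ on some member of }\Gamma^{2L}+7Le_1\} \]
are disjoint. They have the same probability, so $\Pro[T(\Gamma^{2L})\le0]\ge1/2$. Proposition \ref{p.threshold} with $a=t=\ell/3$ now gives
\begin{equation}\label{e.arc}
\Pro[T(\Gamma)>\ell]\le\frac{c}{\ell^4(\log L)^2}.
\end{equation}

Suppose that $\Arc_\ell(n)$ occurs, with $n\ge32$. Stop the path at its first visit to $[n,\infty)$, and restart it at its last previous visit to $(-\infty,-n]$. This gives a path in one of the two half-planes from some $x\le-n$ to some $y\ge n$. Choose $L=2^k$ with $16L\le y-x<32L$, so that $L>n/16$, and let $u$ and $v$ be points of $L\Z\cap[-32L,32L]$ nearest to $x$ and $y$. Then $v-u\ge14L$, and $T(\Gamma)>\ell$ for the corresponding family. For each $k$ there are at most $2\cdot65^2$ such families, so by \eqref{e.arc}
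\[ \Pro[\Arc_\ell(n)]\le\frac{c}{\ell^4}\sum_{k\,:\,2^k>n/16}\frac1{k^2}\longrightarrow0. \qedhere \]
\end{proof}

\section{The zero level and the proof of the phase transition}\label{s.zero}

From now on Assumption \ref{a.main} is in force. The remaining ingredient of Theorem \ref{t.main} is the analogue of Harris' theorem.

\begin{proposition}\label{p.zero}
Almost surely all components of $\{f\ge0\}$ are bounded.
\end{proposition}

By (T2) and the symmetry between $f$ and $-f$, it follows that almost surely
\begin{equation}\label{e.circuits}
\text{every ball is surrounded by a circuit in $\{f<0\}$ and by a circuit in $\{f>0\}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $\ell\le0$ we have $\calE_\ell\subset\{f\ge0\}$, and Proposition \ref{p.zero} applies. For $\ell>0$ an unbounded component exists by Theorem \ref{t.general}. By \eqref{e.circuits}, any two unbounded components meet a common circuit in $\{f>0\}\subset\calE_\ell$, and so they coincide.
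\end{proof}

\begin{remark}
The same proof gives \cite[Theorem 1.7]{MV20}, on the sets $\{|f|\le\eps\}$. The case $\eps=0$ follows from Proposition \ref{p.zero}. For $\eps>0$, an unbounded component exists because a circuit in $\{|f|>\eps\}$ lies in $\{f>\eps\}$ or in $\{f<-\eps\}$. It is unique because two nested circuits of opposite signs are separated by a connected subset of $\{f=0\}$.
\end{remark}

Before proving Proposition \ref{p.zero} we record three consequences of the assumptions.
\begin{itemize}
\item \emph{The FKG inequality.} Events of the form $\{T(\Gamma)>\ell\}$ are positively correlated. Indeed, by Pitt's theorem and finite approximation, $\phi(T(\Gamma))$ and $\phi(T(\Gamma'))$ have non-negative covariance for every bounded continuous non-decreasing $\phi$, and we may let $\phi$ increase to $\un_{(\ell,\infty]}$. For fixed $\ell$ this class of events is closed under finite intersections, so the inequality extends to several events.
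\item \emph{Positivity on compact sets.} For compact $D$ we have $\Pro[f>0\text{ on }D]>0$. This holds for small balls by continuity, and then in general by FKG.
\item \emph{Mixing.} Since $\kappa(x)\to0$, the field is mixing. (This is immediate for bounded continuous functions of finitely many values of $f$, which are dense in $L^2$.) In particular it is ergodic under horizontal translations.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p.zero}]
Write $\lr$ for connection by a path in $\{f>0\}$. Let $\theta$ be the probability that the origin lies in an unbounded component of $\{f>0\}$, and let $\tau(R)=\Pro[0\lr Re_1]$. In the first two steps we assume that $\theta>0$ and reach a contradiction.

\medskip
\textbf{Step 1: $\tau(R)$ does not tend to zero.} Suppose that it does, and fix $s>0$. By FKG,
\[ \Pro[0\lr\{R\}\times[0,s]]\le\frac{\tau(R)}{\Pro[f>0\text{ on }\{0\}\times[0,s]]}\longrightarrow0 . \]
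By symmetry, the origin is connected inside $[-R,R]^2$ to any given one of the eight closed half-sides of this square with probability at least $\theta/8$. So for large $R$ each of the connections
\begin{align*}
0&\lr\{-R\}\times(-\infty,0], & 0&\lr\{R\}\times(s,\infty),\\
se_2&\lr\{-R\}\times[s,\infty), & se_2&\lr\{R\}\times(-\infty,s]
\end{align*}
occurs inside the strip $[-R,R]\times\R$ with probability at least $\theta/9$. If all four occur, then $0\lr se_2$ by (T1). By FKG and symmetry, $\tau(s)\ge(\theta/9)^4$. Since $s$ is arbitrary, this contradicts $\tau\to0$.

\medskip
\textbf{Step 2: circuits.} Let $\tau_0=\limsup_{R\to\infty}\tau(R)>0$ and fix $n\ge1$. Let $D_t$ be the event that $f\le0$ on $B_n(te_1)$, and let $p=\Pro[D_t]>0$. Let $A_{R,t}$ be the event that $0\lr Re_1$ by a path avoiding $B_n(te_1)$. The complement of $D_t$ is of the form $\{T(\Gamma)>0\}$, with $\Gamma$ a family of singletons, so FKG gives
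\[ p\,\Pro[A_{R,t}]\ge\Pro[A_{R,t}\cap D_t]=\Pro[\{0\lr Re_1\}\cap D_t]. \]
By the ergodic theorem, $R^{-1}\int_0^R\un_{D_t}\,dt\to p$ in $L^1$. The average of the right-hand side over $t\in(0,R)$ is therefore $p\,\tau(R)+o(1)$, and we can choose $0<t<R$ with $\Pro[A_{R,t}]\ge\tau_0/2$.

Along a path realising $A_{R,t}$, the angle seen from $te_1$ changes by an odd multiple of $\pi$. Reflection in the horizontal axis reverses the sign of this change. So each sign is realised with probability at least $\tau_0/4$, and by FKG both are realised with probability at least $\tau_0^2/16$. In that case the two paths form a closed curve in $\{f>0\}$ that avoids $B_n(te_1)$ and has non-zero winding number around it. By stationarity,
\[ \Pro[B_n\text{ meets an unbounded component of }\{f<0\}]\le1-\tau_0^2/16 . \]
Letting $n\to\infty$ and using ergodicity, we see that almost surely $\{f<0\}$ has no unbounded component. Since $-f$ has the law of $f$, this contradicts $\theta>0$.

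\medskip
\textbf{Step 3: from $\{f>0\}$ to $\{f\ge0\}$.} We have shown that $\theta=0$. Every component of $\{f>0\}$ contains a rational point, so almost surely all these components are bounded.

The vector $(f(0),\nabla f(0))$ is non-degenerate. Indeed, $f(0)$ is independent of $\nabla f(0)$ by stationarity, and if a directional derivative had variance zero then $\kappa$ would be constant in that direction. By Bulinskaya's lemma, almost surely $\nabla f\ne0$ on $\{f=0\}$. By the implicit function theorem, each point of $\{f\ge0\}$ then has a neighbourhood in which $\{f>0\}$ is connected and dense in $\{f\ge0\}$. Hence the components of $\{f\ge0\}$ are the closures of those of $\{f>0\}$.
\end{proof}

\section{Sharpness of the phase transition}\label{s.sharp}

Let $\Lambda_R=[-R,R]^2$, and let $\calA_R$ be the family of paths in $\Lambda_{2R}$ from $\Lambda_R$ to $\partial\Lambda_{2R}$. We deduce Theorem \ref{t.sharp} from two lemmas, which are proved at the end of the section.

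\begin{lemma}[Annulus crossings]\label{l.annulus}
For every $\ell>0$, $\Pro[T(\calA_R)>\ell]\to0$ as $R\to\infty$.
\end{lemma}

\begin{lemma}[Decoupling]\label{l.decouple}
For $1\le i\le m$, let $\Gamma_i$ be a family of subsets of a bounded set $D_i$. If $\phi:\R\to\R$ is bounded and $\lambda$-Lipschitz, then
\[ \E\Big[\prod_ie^{\phi(T(\Gamma_i))}\Big]\le\exp\Big(\lambda^2\sum_{i<j}\bar\kappa(\dist(D_i,D_j))\Big)\prod_i\E\big[e^{\phi(T(\Gamma_i))}\big]. \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
We claim that for each $\ell>0$ there is an $r>0$ such that, for all integers $n\ge3$,
\begin{equation}\label{e.exp}
\Pro[\{f>\ell\}\text{ contains a path from }\Lambda_r\text{ to }\partial\Lambda_{2nr}]\le2^{-n}.
\end{equation}
This implies the theorem. Indeed, if $\Cross_{-\ell}(RQ)$ occurs, then a path in the open set $\{f>\ell/2\}$ joins the marked arcs of $RQ$. If $\Cross_\ell(RQ)$ fails, then by (T3) a path in $\{-f>\ell\}$ joins the two other arcs. In both cases the path starts in $RQ$ and has diameter at least $cR$. It remains to cover $RQ$ by $O(R^2)$ translates of $\Lambda_r$ and to apply \eqref{e.exp} at level $\ell/2$, to $f$ or to $-f$.

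\medskip
To prove \eqref{e.exp}, call $z\in\Z^2$ \emph{bad} if $T(\calA_r+2rz)>\ell$. Let $z_1,\dots,z_m$ be distinct sites that are congruent modulo $3$. The boxes $D_i=\Lambda_{2r}+2rz_i$ satisfy $\dist(D_i,D_j)\ge\frac23r|z_i-z_j|_\infty$, so since $\beta>2$,
\[ \sum_{i<j}\bar\kappa(\dist(D_i,D_j))\le c\,m\,r^{-\beta}. \]
Define $M$ by $e^M=2\cdot16^9$. Let $\phi$ equal $0$ on $(-\infty,\ell/2]$ and $M$ on $[\ell,\infty)$, and be linear in between with slope $\lambda=2M/\ell$. By Markov's inequality and Lemma \ref{l.decouple},
\[ \Pro[z_1,\dots,z_m\text{ are bad}]\le\Big(e^{-M}e^{c\lambda^2r^{-\beta}}\big(1+e^M\,\Pro[T(\calA_r)>\ell/2]\big)\Big)^m. \]
By Lemma \ref{l.annulus} we can fix $r$ so large that this is at most $16^{-9m}$ for every $m$.

A path as in \eqref{e.exp} does not fit inside a translate of $\Lambda_{2r}$, so $z$ is bad whenever the path meets the tile $\Lambda_r+2rz$. Hence there is a self-avoiding walk of $n$ bad sites starting at $0$, with diagonal steps allowed. There are at most $8^n$ self-avoiding walks of this length, and each has at least $n/9$ sites in one class modulo $3$. The probability in \eqref{e.exp} is thus at most $8^n16^{-n}$.
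\end{proof}

\begin{proof}[Proof of Lemma \ref{l.annulus}]
In this proof all paths lie in $\{f>\ell\}$. Let $\rho>n$. A path joining the half-lines $(-\infty,-\rho]$ and $[\rho,\infty)$ of the horizontal axis either realises $\Arc_\ell(n)$ or joins $B_n$ to $\partial B_\rho$. By \eqref{e.circuits}, the probability of the second alternative tends to zero as $\rho\to\infty$. Letting $n\to\infty$ afterwards, Proposition \ref{p.arc} gives
\begin{equation}\label{e.halflines}
\lim_{\rho\to\infty}\Pro[\text{a path joins }(-\infty,-\rho]\text{ to }[\rho,\infty)]=0 .
\end{equation}

Now take $R/10$ as the unit of length, so that $\Lambda_R$ and $\Lambda_{2R}$ become $[-10,10]^2$ and $[-20,20]^2$. For fixed $k$ and $u<v$, each of the following events has probability tending to zero as $R\to\infty$:
\begin{enumerate}
\item[(a)] a path joins $\{k\}\times(-\infty,u]$ to $\{k\}\times[v,\infty)$;
\item[(b)] a path in the strip $[k,k+1]\times\R$ joins one side, at height at most $u$, to the other side, at height at least $v$;
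\item[(c)] a path in $[k,k+1]\times[u,u+3]$ joins the two short sides.
\end{enumerate}
For (a) this is \eqref{e.halflines}, translated and rotated. Event (b) is the union of two mirror-image events which together imply (a), by (T1); so the claim follows from FKG. Likewise, three copies of (c), placed in $[0,3]\times[0,1]$, $[2,3]\times[0,3]$ and $[0,3]\times[2,3]$, together join $\{0\}\times[0,1]$ to $\{0\}\times[2,3]$, and FKG applies again.

\medskip
Let $\eps=1/50$. With probability tending to one, none of (a), (b), (c) occurs for any integer $|k|\le20$, any $u\in\eps\Z\cap[-20,20]$ and $v=u+\eps$. By symmetry it suffices to show that, in this case, no path $\gamma$ in $[-20,20]^2$ joins $[-10,10]^2$ to the top side.

Suppose that $\gamma$ does, and let $H_k$ be the set of heights at which it meets the line $\{k\}\times\R$. Since (a) fails, each $H_k$ has diameter at most $2\eps$. Since (b) fails, $\dist(H_k,H_{k+1})\le2\eps$ whenever both sets are non-empty. The lines met by $\gamma$ are consecutive and there are at most $41$ of them, so $\bigcup_kH_k$ has diameter at most $81\cdot2\eps<4$. It therefore misses one of the intervals $[10,13]$ and $[17,20]$. A subpath of $\gamma$ crosses the corresponding horizontal band without meeting any of the lines, so (c) occurs. This is a contradiction.
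\end{proof}

\begin{proof}[Proof of Lemma \ref{l.decouple}]
By finite approximation we may write $\phi(T(\Gamma_i))=g_i(X_i)$, where $X_i$ lists the values of $f$ on a finite set $P_i\subset D_i$, and $g_i$ is bounded and $\lambda$-Lipschitz for the supremum norm. After mollifying, we may assume that $g_i$ is smooth with bounded derivatives and that $\sum_{x\in P_i}|\partial_xg_i|\le\lambda$.

Let $X=(X_1,\dots,X_m)$. Let $Y=(Y_1,\dots,Y_m)$ be independent of $X$, with independent blocks $Y_i$ distributed as $X_i$. Put
\[ \Phi(w_1,\dots,w_m)=e^{\sum_ig_i(w_i)},\qquad W_s=\sqrt s\,X+\sqrt{1-s}\,Y,\qquad \psi(s)=\E[\Phi(W_s)]. \]
The covariances of $X$ and $Y$ agree within each block, so Gaussian integration by parts gives, for $0<s<1$,
\begin{align*}
\psi'(s)&=\sum_{i<j}\ \sum_{x\in P_i,\,y\in P_j}\kappa(x-y)\,\E\big[(\partial_xg_i\,\partial_yg_j\,\Phi)(W_s)\big]\\
&\le\lambda^2\sum_{i<j}\bar\kappa(\dist(D_i,D_j))\;\psi(s).
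\end{align*}
Integrating $\psi'/\psi$ from $0$ to $1$ proves the lemma.
\end{proof}

\begin{thebibliography}{MRV23}

\bibitem[Ale96]{Ale96} K.S. Alexander. Boundedness of level lines for two-dimensional random fields. \emph{Ann. Probab.}, 24(4):1653--1674, 1996.

\bibitem[AW09]{AW09} J.-M. Aza\"{\i}s and M. Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, 2009.

\bibitem[BG17]{BG17} V. Beffara and D. Gayet. Percolation of random nodal lines. \emph{Publ. Math. IH\'ES}, 126:131--176, 2017.

\bibitem[BR06]{BR06} B. Bollob\'as and O. Riordan. The critical probability for random Voronoi percolation in the plane is $1/2$. \emph{Probab. Theory Relat. Fields}, 136:417--468, 2006.

\bibitem[Cha14]{Cha14} S. Chatterjee. \emph{Superconcentration and related topics}. Springer, 2014.

\bibitem[DRT18]{DRT18} H. Duminil-Copin, A. Raoufi and V. Tassion. A new computation of the critical point for the planar random-cluster model with $q\ge1$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54, 2018. arXiv:1604.03702.

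\bibitem[GKR88]{GKR88} A. Gandolfi, M. Keane and L. Russo. On the uniqueness of the infinite occupied cluster in dependent two-dimensional site percolation. \emph{Ann. Probab.}, 16(3):1147--1157, 1988.

\bibitem[GV20]{GV20} C. Garban and H. Vanneuville. Bargmann--Fock percolation is noise sensitive. \emph{Electron. J. Probab.}, 25, 2020. arXiv:1906.02666.

\bibitem[Har60]{Har60} T.E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Camb. Phil. Soc.}, 56:13--20, 1960.

\bibitem[Kes80]{Kes80} H. Kesten. The critical probability of bond percolation on the square lattice equals $1/2$. \emph{Commun. Math. Phys.}, 74:41--59, 1980.

\bibitem[KK26]{KK26} F.R. Klausen and N. Kravitz. Half-plane non-coexistence without FKG. arXiv:2602.12261, 2026.

\bibitem[KT23]{KT23} L. K\"ohler-Schindler and V. Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.}, 172, 2023.

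\bibitem[MRV23]{MRV23} S. Muirhead, A. Rivera and H. Vanneuville, with an appendix by L. K\"ohler-Schindler. The phase transition for planar Gaussian percolation models without FKG. \emph{Ann. Probab.}, 51, 2023. arXiv:2010.11770.

\bibitem[MS24]{MS24} S. Muirhead and F. Severo. Percolation of strongly correlated Gaussian fields I. Decay of subcritical connection probabilities. \emph{Probab. Math. Phys.}, 5, 2024. arXiv:2206.10723.

\bibitem[Mui23]{Mui23} S. Muirhead. A sprinkled decoupling inequality for Gaussian processes and applications. \emph{Electron. J. Probab.}, 28, 2023. arXiv:2302.06309.

\bibitem[MV20]{MV20} S. Muirhead and H. Vanneuville. The sharp phase transition for level set percolation of smooth planar Gaussian fields. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020. arXiv:1806.11545.

\bibitem[Nel73]{Nel73} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227, 1973.

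\bibitem[New51]{New51} M.H.A. Newman. \emph{Elements of the topology of plane sets of points}. Cambridge University Press, second edition, 1951.

\bibitem[NS16]{NS16} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.}, 12(3):205--278, 2016.

\bibitem[Pit82]{Pit82} L.D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.}, 10(2):496--499, 1982.

\bibitem[Riv21]{Riv21} A. Rivera. Talagrand's inequality in planar Gaussian field percolation. \emph{Electron. J. Probab.}, 26, 2021. arXiv:1905.13317.

\bibitem[RV20]{RV20} A. Rivera and H. Vanneuville. The critical threshold for Bargmann--Fock percolation. \emph{Ann. H. Lebesgue}, 3, 2020. arXiv:1711.05012.

\bibitem[Sev22]{Sev22} F. Severo. Sharp phase transition for Gaussian percolation in all dimensions. \emph{Ann. H. Lebesgue}, 5, 2022. arXiv:2105.05219.

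\bibitem[Tal94]{Tal94} M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22(3):1576--1587, 1994.

\bibitem[Tas16]{Tas16} V. Tassion. Crossing probabilities for Voronoi percolation. \emph{Ann. Probab.}, 44(5):3385--3398, 2016.

\end{thebibliography}

\end{document}
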